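\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem 1}
\newtheorem*{mthmtwo}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sEnd}{\mathcal E\mathit{nd}\,}
\newcommand{\sExt}{\mathcal E\mathit{xt}}

\title[Chern classes of instanton bundles]{The Chern Classes of Instanton Bundles on Ruled Fano 3-folds of Picard Rank 2 and Index 1}
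\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which second Chern classes are realized by orientable rank 2 $h$-instanton bundles on the five families of ruled Fano threefolds of Picard rank 2 and index 1, for every scroll polarization $h=\xi+tf$ with $t\ge1$. Each such class is realized by a $\mu$-stable bundle. These bundles are unobstructed, apart from two infinite series on $\PP(\cO\oplus\cO(2))$: one gives generically non-reduced moduli components, the other components of excess dimension. On three of the five families we solve the same problem in every rank. We also construct $\mu$-stable instanton bundles of every even rank, for every polarization, on all five.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles on $\PP^3$ originate in the algebraic description of Yang--Mills fields on the 4-sphere \cite{ADHM}. Faenzi \cite{Fa} and Kuznetsov \cite{Ku} carried the notion over to Fano threefolds of Picard rank 1, and it was extended to polarized varieties in \cite{AM,AC}. We work over $\CC$ and use the definition of \cite{AC}, with defect 0. Given an ample, globally generated divisor $h$ on a smooth projective threefold $X$, a vector bundle $\cE$ is an \emph{$h$-instanton bundle} if
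$$H^0(\cE(-h))=H^1(\cE(-2h))=H^2(\cE(-2h))=H^3(\cE(-3h))=0$$
and $h^1(\cE(-h))=h^2(\cE(-3h))$. The last number is the \emph{charge}; it is zero precisely for Ulrich bundles. One calls $\cE$ \emph{orientable} if $2c_1(\cE)=\operatorname{rk}(\cE)(4h+K_X)$.

This paper concerns the threefolds $\pi\colon X_c=\PP(F_c)\to\PP^2$, $0\le c\le4$, from the classification of Szurek and Wi\'sniewski \cite{SW}. Here $F_0=\cO\oplus\cO(2)$, $F_1=\cO(1)^2$, and the other three bundles fit into exact sequences
\begin{gather*}
0\to\cO(1)\to F_2\to\cI_p(1)\to0,\qquad 0\to\cO(-1)^2\to\cO^4\to F_3\to0,\\
0\to\cO(-2)\to\cO^3\to F_4\to0.
\end{gather*}
Let $\xi$ be the tautological class and $f$ the pull-back of a line, and put $h_t=\xi+tf$ for $t\ge1$.

Genc and Jardim \cite{GJ} studied orientable rank 2 $h_1$-instanton bundles on $X_c$ with $c_2=\alpha\xi f+\beta f^2$. They showed that $\alpha\ge5$ and $3\alpha+\beta+c\ge21$. They constructed $\mu$-stable examples when $\beta\ge2$ and $\alpha\ge6$ ($\alpha\ge7$ if $c=0$), and when $\alpha=5$ and $\beta=l^2+2l+3-c$ with $l\ge1$. The range $\beta\le1$, other polarizations and higher rank are their Open Problems 1, 2 and 4.

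More is known on the two toric members of the list. Instanton bundles on $X_1=\PP^1\times\PP^2$, for other polarizations and definitions, are constructed in \cite{AM,CG}. Genc and Malaspina \cite{GM} treat the threefolds $\PP(\cO\oplus\cO(e))$, among them $(X_0,h_1)$. They give monads, settle the case $\alpha=5$ on $X_0$, and for $e\le3$ prove existence for the second Chern classes that they call admissible. Ulrich bundles on threefold scrolls are studied in \cite{FLP,BM}. Our existence results overlap with these works, and we claim no priority for the classes constructed there.

Our goal is a necessary and sufficient condition on all five families. An orientable bundle $\cE$ on $(X_c,h)$ has even rank $2s$, and its \emph{normalization} $\cV=\cE(\xi-2h)$ has $c_1(\cV)=-sf$. We say that $\cE$ and $\cV$ have \emph{type} $(a,d)$ if
\begin{equation}\label{eq:type}
c_2(\cV)=\tbinom s2f^2+\gamma,\qquad \gamma\cdot f=a,\qquad\gamma\cdot\xi=d.
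\end{equation}
Giving the type is the same as giving $c_2(\cE)$. For $s=1$ and $h=h_1$ one has $a=\alpha-5$ and $d=2\alpha+\beta+c-12$.

\begin{mthm}
Let $t\ge1$. An orientable rank 2 $h_t$-instanton bundle of type $(a,d)$ exists on $X_c$ if and only if
\begin{equation}\label{eq:basic}
a\ge0,\qquad d+ta\ge(t+1)^2,
\end{equation}
and the condition in Table \ref{tab} holds. Its charge is $d+ta-(t+1)^2$.

For each such pair, the moduli space of $\mu$-stable sheaves has an irreducible component whose general point is an instanton bundle of this type, and which is
\begin{enumerate}
\item generically smooth of dimension $2a+4d-4$, if $c\ge1$ or $d\ge2a$;
\item generically non-reduced of dimension $2a+4d-4$, if $c=0$ and $d=2a-1$;
\item generically smooth of dimension $2a+4d-3$, if $c=0$ and $d=2a-2$.
\end{enumerate}
\end{mthm}

\begin{table}[h]
\caption{The additional condition}\label{tab}
\begin{tabular}{|c|c|c|}
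\hline
$c$ & for $h_t$ & for $h_1$, in terms of $(\alpha,\beta)$\\ \hline
0 & $d\ge2a$, or ($d\ge2a-2$ and $a\ge t+2$) & $\beta\ge2$, or ($\beta\ge0$ and $\alpha\ge8$)\\ \hline
1 & $d\ge a$ & $\alpha+\beta\ge6$\\ \hline
2 & $d\ge t+1$ & $2\alpha+\beta\ge12$\\ \hline
3 & $d\ge1$ & $2\alpha+\beta\ge10$\\ \hline
4 & $d\ge1$ & $2\alpha+\beta\ge9$\\ \hline
\end{tabular}
\end{table}

For $t=1$ this answers Open Problem 1 of \cite{GJ} completely. In particular, $\beta$ takes arbitrarily negative values when $c\ge1$, and is never negative when $c=0$. The number $2a+4d-4$ becomes $10\alpha+4\beta+4c-62$, in agreement with \cite[Theorem 6.4]{GJ}. Taking the charge to be zero, we obtain all second Chern classes of orientable rank 2 Ulrich bundles on $(X_c,h_t)$.

Call a pair $(a,d)$ \emph{regular} if it satisfies the conditions of Main Theorem 1 and falls under case (1). Our second result deals with higher rank and with arbitrary polarizations.

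\begin{mthmtwo}
Let $s,t\ge1$.
\begin{enumerate}
\item Every sum of $s$ regular pairs is the type of a $\mu$-stable orientable $h_t$-instanton bundle of rank $2s$ on $X_c$.
\item Let $c\in\{1,3,4\}$. An orientable $h_t$-instanton bundle of rank $2s$ and type $(a,d)$ exists on $X_c$ if and only if
$$a\ge0,\qquad d+ta\ge s(t+1)^2,\qquad d\ge\begin{cases}a&\text{if }c=1,\\ s&\text{if }c=3,4.\end{cases}$$
In that case there is a $\mu$-stable one.
\item For every $c$ and every ample divisor $h$ on $X_c$ there is an integer $\nu$, independent of $s$, such that $\mu$-stable orientable $h$-instanton bundles of rank $2s$ and type $(a,d)$ exist whenever $a\ge0$ and $d\ge2a+s\nu$.
\end{enumerate}
In each case the stable bundle can be chosen at a smooth point of its moduli space, where the dimension is $2s(a+2d)-5s^2+1$.
\end{mthmtwo}

Two of our tools are well established. Smoothing elementary transformations along rational curves is used in \cite{Fa,JMT,CCGM,GJ}, and the Serre construction of Section \ref{sec:serre} extends that of \cite[Lemma 4.3]{GJ}. To reach the whole range we start from $\pi^*\Omega_{\PP^2}(1)$, which is not the normalization of an $h_t$-instanton. We then remove its unwanted sections by transformations along curves lying over an arrangement of lines and conics. The new restrictions come from the divisorial contractions of $X_0$ and $X_2$.

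Section \ref{sec:prelim} collects the facts we need about $X_c$, and Section \ref{sec:elem} gives a smoothing criterion. The necessity of the numerical conditions is proved in Section \ref{sec:nec}. Section \ref{sec:main} constructs rank 2 bundles for all types outside four boundary series, which are the subject of Section \ref{sec:serre}. In Section \ref{sec:higher} we prove Main Theorem 2 and list what remains open.

\section{Ruled Fano threefolds and their $h$-instanton bundles}\label{sec:prelim}

Write $X=X_c$. The bundle $F_c=\pi_*\cO_X(\xi)$ is globally generated, and
$$f^3=0,\quad\xi f^2=1,\quad\xi^2f=2,\quad\xi^3=4-c,\quad K_X=-2\xi-f.$$
A sheaf is \emph{acyclic} if all its cohomology vanishes. Examples are $\cO_X(-f)$, $\cO_X(-2f)$ and all $\cO_X(jf-\xi)$. We use the following descriptions, see \cite{SW}.
\begin{itemize}
\item $X_0$ contains a section $D\simeq\PP^2$ of class $\xi-2f$, and $\xi|_D=0$.
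\item $X_1=\PP^1\times\PP^2$, and $\xi-f$ is the class of a fibre over $\PP^1$.
\item The morphism given by $|\xi|$ presents $X_2$ as the blow-up of a smooth quadric threefold along a line, and $X_3$ as the blow-up of $\PP^3$ along a twisted cubic. The exceptional divisors have classes $\xi-f$ and $2\xi-f$. On $X_3$, the fibres of $\pi$ are the strict transforms of the secant lines of the cubic.
\item $X_4=\{\sum y_iq_i(x)=0\}\subset\PP^2_x\times\PP^2_y$, where the conics $q_0,q_1,q_2$ have no common zero, and $|\xi|$ gives the projection to $\PP^2_y$.
\end{itemize}
Put $\zeta=\xi-f$ if $c=1$, and $\zeta=\xi$ otherwise. Both $\zeta$ and $f$ are globally generated and neither is ample. Hence the ample classes are the $p\zeta+qf$ with $p,q>0$, and they are all globally generated.

For an orientable $h$-instanton bundle $\cE$ we always write
$$\cV=\cE(\xi-2h),\qquad\cA=\cE(-2h)=\cV(-\xi).$$
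If $\cV$ is any rank 2 bundle with $c_1=-f$, then $\cA\simeq\cA^\vee\otimes\omega_X$. By Serre duality, $\cV$ is then the normalization of an $h$-instanton if and only if
\begin{equation}\label{eq:crit}
\cV(-\xi)\text{ is acyclic and }H^0(\cV(h-\xi))=0.
\end{equation}

\begin{lemma}\label{lem:van}
Let $\cE$ be an $h$-instanton bundle, and let $N\ne0$ be a globally generated divisor with $H^0(\cO_X(h-N))\ne0$. Then $\cA$ is acyclic, $H^i(\cA(N))=0$ for $i\ne1$, and $H^2(\cA(2N))=0$.
\end{lemma}

\begin{proof}
Put $\cA'=\cA^\vee\otimes\omega_X$. Neither $\cA(h)$ nor $\cA'(h)$ has sections. Hence $\cA$ and $\cA'$ are acyclic, and $\cA(N)$ and $\cA'(\pm N)$ have no sections. The Koszul complex of $|N|$ begins with an exact sequence $0\to\cO_X(-N)\to\cO_X^p\to\cO_X(N)^q$. Thus
$$h^1(\mathcal G(-N))\le p\,h^1(\mathcal G)+q\,h^0(\mathcal G(N))$$
for every bundle $\mathcal G$. Taking $\mathcal G=\cA'$ and then $\mathcal G=\cA'(-N)$ gives $H^1(\cA'(-N))=H^1(\cA'(-2N))=0$. Now apply Serre duality.
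\end{proof}

With $\gamma$ as in \eqref{eq:type}, we have $\mathrm{ch}(\cV)=s\,\mathrm{ch}(\cO_X\oplus\cO_X(-f))-\gamma$ up to a class of codimension 3. In particular, types add under direct sums. If $\chi(\cA)=0$, Riemann--Roch gives
$$\chi(\cA(N))=s\chi(\cO_X(N-\xi))+s\chi(\cO_X(N-\xi-f))-\gamma\cdot N.$$
Therefore
\begin{equation}\label{eq:RR}
\chi(\cA(f))=-a,\qquad\chi(\cV(jf))=s(j+1)^2-d-ja\quad(j\in\mathbb Z).
\end{equation}

Let $\cV_1,\cV_2$ be rank 2 bundles with $c_1=-f$, of types $(a_i,d_i)$. Then $\mathrm{ch}(\cV_1^\vee\otimes\cV_2)=4+f^2-2\gamma_1-2\gamma_2$, so
\begin{equation}\label{eq:euler}
\chi(\cV_1,\cV_2)=5-(a_1+2d_1)-(a_2+2d_2).
\end{equation}
Since $X$ is Fano, $\Ext^3$ vanishes between $\mu$-stable bundles of equal slope. For a $\mu$-stable $\cV$ of rank 2 we obtain
\begin{equation}\label{eq:expdim}
h^1(\sEnd\cV)-h^2(\sEnd\cV)=2a+4d-4.
\end{equation}

Set $U=\Omega_{\PP^2}(1)\simeq T_{\PP^2}(-2)$ and $\cU=\pi^*U$. The bundle $\cU$ has $c_1=-f$ and type $(0,1)$. Moreover, $\cU(-\xi)$ is acyclic and $H^2(\sEnd\cU)=0$. The restriction of $U$ to a line is $\cO\oplus\cO(-1)$. Its restriction to a smooth conic has no sections, by the Euler sequence, so it is $\cO_{\PP^1}(-1)^2$.

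\begin{lemma}\label{lem:Ustable}
The bundle $\cU$ is $\mu$-stable for every polarization of $X$.
\end{lemma}

\begin{proof}
Let $\cO_X(-N)\to\cU$ be non-zero. If $C$ is a general member of a covering family of curves and $\cU|_C$ is semistable, then $(2N-f)\cdot C\ge0$. This applies to the fibres of $\pi$, of class $f^2$.

It also applies to general complete intersections of class $\zeta\cdot2f$ and, for $c\ne1$, of class $\zeta^2$, because $\pi$ maps these isomorphically onto smooth conics. In the last case the conic is the degeneracy locus of a general map $\cO^2\to F_c$. For $c=1$ we have $\zeta^2=0$.

So $2N-f$ is non-negative on $f^2$, $\zeta f$ and $\zeta^2$. The number $(2N-f)\zeta f$ is odd, hence positive. Thus $(2N-f)h^2>0$ for every ample $h$.
\end{proof}

\section{Deformation of elementary transformations}\label{sec:elem}

In this section $X$ may be any smooth Fano threefold. Let $\cA$ be a rank 2 bundle with $\det\cA\simeq\omega_X$ and $H^2(\sEnd\cA)=0$. Let $C$ be a disjoint union of smooth rational curves whose normal bundle $\cN$ satisfies $H^1(\cN)=0$. Denote by $\theta_C$ the line bundle of degree $-1$ on each component. Given an epimorphism $\varphi\colon\cA\to\theta_C$, put $\cA_\varphi=\ker\varphi$.

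\begin{proposition}\label{prop:smooth}
In this situation:
\begin{enumerate}
\item $\Ext^2(\cA_\varphi,\cA_\varphi)=0$;
\item $\cA_\varphi$ is a fibre of a flat family over a smooth curve whose other fibres are locally free;
\item if $\psi\colon\cA\to\theta_{C'}$ is another such epimorphism and $C\cap C'=\emptyset$, then $\Ext^2(\cA_\varphi,\cA_\psi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa=\ker(\cA|_C\to\theta_C)$. Since $\theta_C^2\simeq\omega_C$, adjunction gives $\kappa^{-1}\otimes\theta_C\simeq\det\cN$. This line bundle has degree at least $-1$ on each component, because $X$ is Fano.

Locally $\cA_\varphi\subset\cA$ is the inclusion $\cI_C\oplus\cO\subset\cO\oplus\cO$. Hence there is an exact sequence
$$0\to\sEnd\cA_\varphi\to\sEnd\cA\to\kappa^{-1}\otimes\theta_C\to0,$$
and $H^2(\sEnd\cA_\varphi)=0$. The sheaf $\cA_\varphi$ has homological dimension at most 1, and
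$$\sExt^1(\cA_\varphi,\cO_X)\simeq\sExt^2(\theta_C,\cO_X)\simeq\theta_C^{-1}\otimes\det\cN\simeq\kappa^{-1}.$$
So $\sExt^1(\cA_\varphi,\cA_\varphi)\simeq\kappa^{-1}\otimes\cA_\varphi|_C$. Tensoring the sequence $0\to\cN^\vee\otimes\theta_C\to\cA_\varphi|_C\to\kappa\to0$ with $\kappa^{-1}$, we get
$$0\to\cN\to\sExt^1(\cA_\varphi,\cA_\varphi)\xrightarrow{\rho}\cO_C\to0.$$
The middle term has no $H^1$, and $\rho$ is surjective on global sections. The local-to-global spectral sequence now proves (1). It also yields a class $\epsilon\in\Ext^1(\cA_\varphi,\cA_\varphi)$ with $\rho(\epsilon)=1$.

By (1), $\epsilon$ is the Kodaira--Spencer class of a flat family over a smooth pointed curve, with local parameter $\tau$. Near a point of $C$, where $\cI_C=(u,v)$, the sheaf $\cA_\varphi$ is the cokernel of $(u,v,0)\colon\cO\to\cO^3$. By flatness, the family is locally the cokernel of a vector
$$(u+\tau g_1,\ v+\tau g_2,\ \tau g_3).$$
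Up to a unit, $\rho(\epsilon)$ is the restriction of $g_3$ to $C$. So $g_3$ is invertible near the given point, and the cokernel is locally free where $\tau\ne0$. As $X$ is proper, (2) follows after shrinking the base.

For (3), consider the exact sequence
$$\Ext^2(\cA,\cA_\psi)\to\Ext^2(\cA_\varphi,\cA_\psi)\to\Ext^3(\theta_C,\cA_\psi).$$
The bundle $\cA^\vee\otimes\theta_C$ is an extension of $\det\cN$ by $\cO_C$, and likewise on $C'$. The left term vanishes because $H^1(\cA^\vee\otimes\theta_{C'})=H^2(\sEnd\cA)=0$. Since $\cA_\psi=\cA$ near $C$, the right term is dual to $H^0(\cA^\vee\otimes\theta_C\otimes\omega_X)$. This vanishes because $\omega_C$ and $\omega_X|_C$ have no sections.
\end{proof}

Below we use freely that $\mu$-stability is open in flat families \cite[Proposition 2.3.1]{HL}, and that the dimensions of Ext groups are upper semicontinuous \cite{BPS}.

\section{Restrictions on the second Chern class}\label{sec:nec}

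Throughout this section, $\cE$ is an orientable $h_t$-instanton bundle on $X_c$ of rank $2s$ and type $(a,d)$. No stability is assumed.

\begin{proposition}\label{prop:nec}
The charge of $\cE$ is $d+ta-s(t+1)^2\ge0$. Moreover, $a\ge0$ and $d\ge s$, and $d\ge a$ if $c=1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:van} and \eqref{eq:RR} with $N=h_t$, $f$, $\xi$ and, if $c=1$, with $N=\xi-f$.
\end{proof}

For the next two results we need a consequence of Cramer's rule. If a matrix of linear forms has generic rank $r$, then its kernel is generically spanned by vectors of forms of degree $r$.

\begin{proposition}\label{prop:nec0}
Let $c=0$ and $s=1$, and put $B=\cV|_D$. Then $H^0(B(-2))=0$. If $d<2a$, then $d\ge2a-2$ and $a\ge t+2$, and there is an exact sequence
\begin{equation}\label{eq:B}
0\to\cO_D(1)\to B\to\cI_Y(-2)\to0,
\end{equation}
where $Y\subset D$ has length $d-2a+2$.
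\end{proposition}

\begin{proof}
By Lemma \ref{lem:van} and duality, $H^1(\cA(-\xi))=0$. The first claim then follows from
$$0\to\cA(-\xi)\to\cA(-2f)\to B(-2)\to0.$$

Suppose that $d<2a$. We have $c_1(B)=-1$ and $c_2(B)=d-2a$. Hence $\chi(B(-1))=2a-d>0$, while $h^2(B(-1))=h^0(B(-1))$ by duality. So $B(-1)$ has a section $w\ne0$. It does not vanish along a curve, since $H^0(B(-2))=0$. Its zero scheme $Y$ therefore has length $c_2(B(-1))=d-2a+2$. This proves \eqref{eq:B} and $d\ge2a-2$.

Since $H^0(\cV(tf))=0$, it remains to show that $H^0(\cV((a-1)f))\ne0$. The complex $R\pi_*\cA$ has no hypercohomology, so it lies in $\langle\cO(-2),\cO(-1)\rangle$ by Beilinson's theorem \cite{Be}. Its two components are computed by
$$H^\bullet(\cA(-f))=\CC^a[-2]\quad\text{and}\quad H^\bullet(\cA(f))=\CC^a[-1].$$
This gives an exact sequence
$$0\to\pi_*\cA\to\cO_{\PP^2}(-2)^a\xrightarrow{\Phi}\cO_{\PP^2}(-1)^a\to R^1\pi_*\cA\to0.$$
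As $\cV(-D)=\cA(2f)$, we also have
$$0\to(\pi_*\cA)(2)\to\pi_*\cV\to B\to(R^1\pi_*\cA)(2).$$
If $\det\Phi=0$, Cramer's rule gives a non-zero section of $(\pi_*\cA)(a+1)$, hence of $(\pi_*\cV)(a-1)$. If $\det\Phi\ne0$, then $\pi_*\cA=0$ and $\det\Phi$ annihilates $R^1\pi_*\cA$. In that case $(\det\Phi)w\in H^0(B(a-1))$ is a non-zero section of $(\pi_*\cV)(a-1)$.
\end{proof}

\begin{proposition}\label{prop:nec2}
If $c=2$ and $s=1$, then $d\ge t+1$.
\end{proposition}

\begin{proof}
We show that $H^0(\cV(df))\ne0$. Let $\sigma\colon X\to Q$ be the blow-up of the quadric along a line $\Lambda$. Let $\cS$ be the spinor bundle, with $\det\cS=\cO_Q(-1)$. The epimorphism $\cS\to\cI_\Lambda$ induces
$$0\to\cO_X(-f)\to\sigma^*\cS\to\cO_X(f-\xi)\to0.$$
So the functor $\Psi=R\pi_*L\sigma^*$ sends $\cO_Q(-1)$, $\cS$, $\cO_Q$ to $0$, $\cO_{\PP^2}(-1)$, $\cO_{\PP^2}$, respectively.

Put $P=R\sigma_*\cV$. Then $H^\bullet(P(-1))=0$, and $H^\bullet(P)=\CC^{d-1}[-1]$ by Lemma \ref{lem:van} and \eqref{eq:RR}. The exceptional collection $(\cO_Q(-1),\cS,\cO_Q,\cO_Q(1))$ is full \cite{Ka}. Hence there is a triangle
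$$\cO_Q^{d-1}[-1]\to P\to P',\qquad P'\in\langle\cO_Q(-1),\cS\rangle.$$
The complex $\Psi(P')$ is a sum of shifts of $\cO_{\PP^2}(-1)$. Therefore $\mathcal K:=\mathcal H^0(\Psi(P))$ is the kernel of a map $\cO_{\PP^2}(-1)^u\to\cO_{\PP^2}^{d-1}$, for some $u$. By Cramer's rule, $\mathcal K(d)$ is generically generated by global sections. It now suffices to prove that the map $\mathcal K\to\pi_*\cV$ induced by the counit $L\sigma^*P\to\cV$ is non-zero at the generic point.

Let $L$ be the generic fibre of $\pi$, a projective line over $\CC(\PP^2)$. Let $M$ be the restriction of $L\sigma^*P$ to $L$. The map $M\to\cV|_L$ is an isomorphism at the generic point of $L$, because $\sigma$ is birational. A complex on $L$ is the sum of its shifted cohomology sheaves. Thus $M=M_0\oplus T$, where $M_0$ is a rank 2 bundle in degree 0, the complex $T$ has torsion cohomology, and $M_0\to\cV|_L$ is injective.

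Grothendieck duality and $\cA\simeq\cA^\vee\otimes\omega_X$ give $P^\vee\simeq P(1)$ for the derived dual. Hence $M^\vee\simeq M(1)$, and so $M_0^\vee\simeq M_0(1)$. It follows that $\deg M_0=-1$, so $H^0(M_0)\ne0$. The map $H^0(L,M)\to H^0(L,\cV|_L)$ is therefore non-zero. By flat base change, this is the generic stalk of $\mathcal K\to\pi_*\cV$.
\end{proof}

These three propositions prove the necessity of the conditions in Main Theorem 1 and in Main Theorem 2(2).

\section{Rank 2 $h$-instanton bundles on $X_c$}\label{sec:main}

A curve $C\subset X$ is \emph{horizontal of bidegree $(m,n)$} if $\pi$ maps it isomorphically onto a smooth plane curve of degree $m\le2$, and $\xi\cdot C=n$. When $m=1$, the curve is a section of the ruled surface over a line, so
\begin{equation}\label{eq:normal}
0\to\cO_{\PP^1}(2n-2)\to\cN_C\to\cO_{\PP^1}(1)\to0.
\end{equation}

\begin{definition}
A \emph{configuration} is a possibly empty disjoint union of horizontal curves $C_i$, of bidegrees $(m_i,n_i)$, such that:
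\begin{enumerate}
\item $H^1(\cN_{C_i})=0$ for all $i$;
\item the curves $\Gamma_i=\pi(C_i)$ are distinct and their union is nodal;
\item either all bidegrees equal $(1,2)$, or they all lie in $\{(1,0),(1,1),(2,0)\}$.
\end{enumerate}
Its bidegree is $\sum(m_i,n_i)$.
\end{definition}

\begin{lemma}\label{lem:conf}
Let $a\ge0$. There is a configuration of bidegree $(a,n)$ on $X_c$ in each of the following cases:
\begin{itemize}
\item $c=0$ and $n=2a$;
\item $c=1$ and $n=a$;
\item $c=2$ and $\max(0,a-2)\le n\le a$;
\item $c=3,4$ and $n=0$.
\end{itemize}
Any finite number of these configurations can be chosen mutually disjoint.
\end{lemma}

\begin{proof}
Let $\ell$ be a general line. For $c=0$, the surface $\pi^{-1}(\ell)$ carries a base point free system whose general member is horizontal of bidegree $(1,2)$. For $c=1,2$ we have $F_c|_\ell\simeq\cO(1)^2$, and there is such a system of bidegree $(1,1)$. General members over general lines are disjoint, and $H^1(\cN)=0$ by \eqref{eq:normal}. This settles $c=0,1$.

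For $c=2,3$, the one-dimensional fibres of the blow-up are pairwise disjoint. They have bidegree $(1,0)$ and normal bundle $\cO\oplus\cO(-1)$. If $c=2$, they map to the lines through $p$. We take $a-n\le2$ of them and add $n$ general curves of bidegree $(1,1)$. If $c=3$, the fibre over a point $x$ of the cubic maps onto the line of secants through $x$. No three of these lines are concurrent, since the cubic has no trisecants. So any $a$ fibres will do.

Let $c=4$. The fibres of $X\to\PP^2_y$ are the conics of a base point free net. A general one has bidegree $(2,0)$ and trivial normal bundle. A general pencil in the net has four distinct base points, so it contains a pair of distinct lines. Hence infinitely many fibres are reduced line pairs. Let $e$ be a component of one of them; it has bidegree $(1,0)$. The differential of $X\to\PP^2_y$ embeds $\cN_e$ in $\cO_e^2$, and $\deg\cN_e=-1$. So $\cN_e\simeq\cO\oplus\cO(-1)$. Take one such line if $a$ is odd, and add $\lfloor a/2\rfloor$ general conics. The image in $\PP^2$ is nodal by Bertini's theorem.

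In each case there are infinitely many choices disjoint from the curves already selected, which gives the last assertion.
\end{proof}

The next statement is the key step. When all bidegrees are $(1,0)$, the sheaf $G$ in its proof is a twist of the logarithmic tangent bundle of a line arrangement, studied in \cite{DK}.

\begin{proposition}\label{prop:rank}
Let $C$ be a configuration of bidegree $(a,n)$. There is an epimorphism $\cU\to\theta_C(\xi)$ whose kernel $\cW$ satisfies
$$h^0(\cW(tf))\le\max\{0,\ t(t+2)-n-ta\}.$$
\end{proposition}

\begin{proof}
Such an epimorphism amounts to surjections $U|_{\Gamma_i}\to\cO_{\PP^1}(n_i-1)$. Their kernels $\kappa_i$ have degree $1-m_i-n_i$. In bidegree $(1,0)$ there is a unique choice, namely $\kappa_i=T_{\Gamma_i}(-2)\subset T_{\PP^2}(-2)|_{\Gamma_i}$. In the other three bidegrees the rank 2 bundle $U^\vee|_{\Gamma_i}\otimes\cO_{\PP^1}(n_i-1)$ is globally generated. A general map is then surjective, and its kernel at a prescribed point is general. We may therefore assume that $\kappa_i$ and $\kappa_j$ have distinct fibres at every point of $\Gamma_i\cap\Gamma_j$.

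With this choice, $U\to\bigoplus_iU|_{\Gamma_i}/\kappa_i$ is surjective. Its kernel is $G=\pi_*\cW$, and
$$\chi(G(t))=t(t+2)-n-ta.$$
It suffices to show that $H^0(G(t))=0$ or $H^1(G(t))=0$.

A local section of $G$ vanishes at the nodes of $\Gamma=\bigcup\Gamma_i$, and $\Gamma_i$ contains $m_i(a-m_i)$ nodes. Put $u=t-a+1$. Restriction to $\Gamma$ gives
$$0\to\Omega_{\PP^2}(u)\to G(t)\to\bigoplus_iR_i\to0,$$
where $R_i\subset\kappa_i\otimes\cO_{\PP^2}(t)$ is the subsheaf of sections vanishing at the nodes. Thus
$$\deg R_i=u-n_i\quad\text{if }m_i=1,\qquad\deg R_i=2u+1\quad\text{if }m_i=2.$$
If $u<0$, or if $u=0$ and all $n_i$ are positive, then $H^0(G(t))=0$. If $u>0$, then $H^1(G(t))=0$.

There remains the case where $u=0$ and, say, $n_1=0$. Then all $n_i\le1$, so $H^1(R_i)=0$ for all $i$. To obtain $H^1(G(t))=0$ we must show that the connecting map
$$H^0(R_1)\to H^1(\Omega_{\PP^2})=\CC$$
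is non-zero. Note that $h^0(R_1)=m_1$. The kernel of this map consists of the sections of $G(t)$ vanishing on all $\Gamma_i$ with $i\ne1$. Dividing by the equations of these curves, we embed it in the kernel of
$$H^0(U(m_1-1))\to H^0\big((U|_{\Gamma_1}/\kappa_1)\otimes\cO_{\PP^2}(m_1-1)\big).$$
If $m_1=1$, the source is zero. If $m_1=2$, this is a map $\CC^3\to H^0(\cO_{\PP^1}(1))$, and it is onto because $U(1)$ is globally generated. In both cases the kernel has dimension less than $m_1$, as required.
\end{proof}

\begin{theorem}\label{thm:interior}
Assume \eqref{eq:basic}. Assume also that $d>2a$ if $c=0$, that $d>a$ if $c=1$, that $d\ge t+1$ if $c=2$, and that $d\ge1$ if $c=3,4$. Then there is a $\mu$-stable orientable rank 2 $h_t$-instanton bundle $\cE$ of type $(a,d)$ with $\Ext^2(\cE,\cE)=0$.
\end{theorem}

\begin{proof}
Leave aside for the moment the case $c=2$, $d\le a-2$. Then Lemma \ref{lem:conf} provides a configuration of bidegree $(a,n)$ with $n\le d-1$. The sheaf $\cW$ of Proposition \ref{prop:rank} has type $(a,n+1)$, and \eqref{eq:basic} gives $h^0(\cW(tf))\le d-1-n$.

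Let $L=\pi^{-1}(x)$ be a general fibre. It is disjoint from the configuration, it has trivial normal bundle, and $\cW|_L=U_x\otimes\cO_L$. A general linear form on $U_x$ defines an epimorphism $\cW\to\cO_L=\theta_L(\xi)$. Passing to its kernel adds $(0,1)$ to the type. It also lowers $h^0(\cW(tf))$, if this number is positive, since a given non-zero section has non-zero image for a general choice. After $d-1-n$ such steps we obtain a sheaf
\begin{equation}\label{eq:W}
\cW=\ker\big(\cU\to\theta_C(\xi)\big)\quad\text{of type }(a,d),\qquad H^0(\cW(tf))=0.
\end{equation}
Here $C$ is a disjoint union of smooth rational curves with $H^1(\cN_C)=0$.

Now let $c=2$ and $d\le a-2$. The pair $(d+1,d)$ satisfies \eqref{eq:basic}, because $d\ge t+1$. Construct \eqref{eq:W} for this pair, and transform it along $a-d-1$ further general one-dimensional fibres of the blow-up. Each of them adds $(1,0)$ to the type, so we obtain \eqref{eq:W} in this case too.

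The sheaf $\cW(-\xi)$ is acyclic, as $\cU(-\xi)$ and $\theta_C$ are. By Lemma \ref{lem:Ustable}, $\cW$ is $\mu$-stable. Proposition \ref{prop:smooth}, applied to $\cU(-\xi)$, deforms $\cW$ to a vector bundle $\cV$. A general member of this deformation is $\mu$-stable, satisfies \eqref{eq:crit}, and has $\Ext^2(\cV,\cV)=0$.
\end{proof}

\section{The boundary series of instanton bundles on $X_0$ and $X_1$}\label{sec:serre}

The pairs of Main Theorem 1 not covered by Theorem \ref{thm:interior} form the four series below. In the first two, the bound on $a$ is equivalent to \eqref{eq:basic}.
$$\begin{array}{c|c|c|c}
c&d&\text{range}&(n_0,\dots,n_a)\\ \hline
1&a&a\ge t+1&(1,\dots,1)\\
0&2a&a\ge t+1&(2,\dots,2)\\
0&2a-1&a\ge t+2&(0,3,2,\dots,2)\\
0&2a-2&a\ge t+2&(0,2,2,\dots,2)
\end{array}$$

Choose general lines $\ell_0,\dots,\ell_a\subset\PP^2$. Over $\ell_i$ choose a general horizontal curve $C_i$ of bidegree $(1,n_i)$, with $n_i$ as in the table. If $n_i=0$, this is a line in $D$. Otherwise $C_i$ moves in a base point free system on $\pi^{-1}(\ell_i)$. Hence the $C_i$ are disjoint; let $Z$ be their union.

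By \eqref{eq:normal}, $\det\cN_Z\simeq\cO_Z(2\xi-f)$. Also $H^2(\cO_X(f-2\xi))\simeq H^1(\cO_X(-2f))^*=0$. The Serre correspondence \cite{Ar} therefore gives a rank 2 bundle $\cV$ with
\begin{equation}\label{eq:serre}
0\to\cO_X(-\xi)\to\cV\to\cI_Z(\xi-f)\to0,\qquad\cV(\xi)|_Z\simeq\cN_Z.
\end{equation}
It has $c_1=-f$ and $c_2=[Z]-\xi(\xi-f)$. Its type is thus $(a,\sum n_i+c-2)=(a,d)$.

\begin{proposition}\label{prop:serre}
The bundle $\cV$ is the normalization of a $\mu$-stable $h_t$-instanton bundle.
\end{proposition}

\begin{proof}
The sheaves $\cO_X(-2\xi)$, $\cO_X(-f)$ and $\cO_Z(-f)$ are acyclic, hence so is $\cV(-\xi)$.

We have $H^0(\cV(tf))=H^0(\cI_Z(\xi+(t-1)f))$. An element of this space is a section $w$ of $F_c(t-1)$ whose restriction to each $\ell_i$ lies in the line subbundle of degree $t+1-n_i$ determined by $C_i$. Since the $C_i$ are disjoint, $w$ vanishes at the $a$ points where $\ell_i$ meets the other lines. In every case $a>t+1-n_i$, so $w$ vanishes on all the lines. It then comes from $H^0(F_c(t-a-2))$, which is zero since $t-a-2\le-3$. This proves \eqref{eq:crit}.

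For stability, let $D$ denote the class $\xi-f$ when $c=1$. Suppose that $H^0(\cV(N))\ne0$ with $N=xD+yf$. We must show that $(2N-f)h_t^2>0$.

Consider a fibre $L$ meeting $Z$ in one reduced point. The bundle $\cV(\xi)|_L$ has degree 2 and a section with exactly one simple zero, so $\cV|_L$ is trivial. Hence $\cV$ is trivial on the general fibre, and $x\ge0$.

A general $S\in|\zeta|$ is a plane on which $D$ is trivial. Restricting \eqref{eq:serre} to it gives
$$0\to\cO_S(c-2)\to\cV|_S\to\cI_{Z\cap S}(1-c)\to0,$$
with $Z\cap S\ne\emptyset$ if $c=0$. So $H^0(\cV|_S(-1))=0$, and $y\ge0$.

If $y\ge1$, then $N-f$ is effective or zero, and we are done. If $y=0$, then $x\ge1$, because $H^0(\cV)=0$. For $c=1$ we conclude from $Dh_t^2=(t+1)^2\ge2(t+1)=fh_t^2$. For $c=0$ this case does not occur. Indeed, Proposition \ref{prop:nec0} gives $H^0(\cV(jD)|_D)=H^0(B(-2j))=0$ for all $j\ge1$, so $H^0(\cV(xD))=H^0(\cV)=0$.
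\end{proof}

Let $\cV'$ be any rank 2 bundle with $c_1=-f$, so that $\cV'^\vee\simeq\cV'(f)$. Tensoring \eqref{eq:serre} with $\cV'(f-N)$, we find for every divisor $N$ that
\begin{equation}\label{eq:h2}
h^2(\cV'^\vee\otimes\cV(-N))\le h^2(\cV'(f-\xi-N))+h^2(\cV'(\xi-N))+h^1(\cV'(\xi-N)|_Z).
\end{equation}

\begin{lemma}\label{lem:ext}
Let $\cV'$ be the normalization of an orientable rank 2 $h_t$-instanton bundle, with $H^1(\cV'(\xi)|_Z)=0$. Then $\Ext^2(\cV',\cV)=\Ext^2(\cV,\cV')=0$. In particular, $\Ext^2(\cV,\cV)=0$ in the first two series.
\end{lemma}

\begin{proof}
Take $N=0$ in \eqref{eq:h2}. The first two terms on the right vanish by Lemma \ref{lem:van}. Moreover, $\cV'^\vee\otimes\cV\simeq\cV^\vee\otimes\cV'$. In the first two series, $H^1(\cV(\xi)|_Z)=H^1(\cN_Z)=0$ by \eqref{eq:normal}.
\end{proof}

In the last two series, the local structure of the moduli space is governed by the unstable bundle $B=\cV|_D$. Deformations of unstable bundles on the plane were studied by Str{\o}mme \cite{St}; we argue directly in the two cases we need.

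\begin{proposition}\label{prop:obstructed}
Let $c=0$. If $d=2a-2$, the moduli space is smooth of dimension $2a+4d-3$ at $\cV$. If $d=2a-1$, then $\cV$ has an open neighbourhood of pure dimension $2a+4d-4$ which has no smooth points, and is therefore generically non-reduced.
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{eq:relative}
H^2(\sEnd\cV\otimes\cO_X(-D))=0,
\end{equation}
by examining the three terms of \eqref{eq:h2} for $\cV'=\cV$ and $N=D$.
\begin{itemize}
\item The bundle $\cV(f-\xi-D)$ is an extension of $\cI_Z(-D)$ by $\cO_X(f-2\xi-D)$. The $H^2$ of the latter is dual to $H^1(F_0(-4))=0$. Also $H^2(\cI_Z(-D))=H^1(\cO_Z(-D))=0$, since $D\cdot C_i=n_i-2\le1$.
\item We have $H^2(\cV(\xi-D))=H^2(\cV(2f))=H^2(\cI_Z(\xi+f))=0$.
\item The bundle $\cN_{C_i}(-D)$ is an extension of $\cO(3-n_i)$ by $\cO(n_i)$, so it has no $H^1$.
\end{itemize}
By stability and Serre duality, $H^3(\sEnd\cV\otimes\cO_X(-D))=0$ as well. Consequently, the restriction map $H^i(\sEnd\cV)\to H^i(\sEnd B)$ is surjective for $i=1$ and bijective for $i=2$.

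By \eqref{eq:B}, every map $B\to B(-3)$ factors through $\cI_Y(-2)$. Hence
$$h^2(\sEnd B)=\dim\Hom(B,B(-3))=h^0(B(-1))=1.$$
Formula \eqref{eq:expdim} now gives $h^1(\sEnd\cV)=2a+4d-3$.

Suppose that $d=2a-2$. Restriction to $D$ is a smooth morphism of deformation functors, being surjective on tangent spaces and injective on obstruction spaces. The bundle $B=\cO(1)\oplus\cO(-2)$ has only trivial deformations. So $\cV$ is a smooth point.

Suppose that $d=2a-1$. Then $\chi(B(-1))=1$, and $h^i(B(-1))=1$ for $i=0,1,2$. Let $w$ be the section of $B(-1)$. The composition
$$o\colon H^1(\sEnd\cV)\to H^1(\sEnd B)\xrightarrow{\ w\ }H^1(B(-1))=\CC$$
sends a first-order deformation of $\cV$ to the obstruction to extending $w$. By \eqref{eq:B}, the cokernel of the second arrow embeds in
$$\Ext^2(\cI_Y(-2),B)\simeq\Hom(B,\cI_Y(-5))^*=0.$$
Hence $o\ne0$.

On the other hand, let $\cV_\tau$ be a deformation of $\cV$ over a smooth curve. By \eqref{eq:B}, $h^0(\cV_\tau|_D(-1))=1$ for all nearby $\tau$. Grauert's theorem shows that $w$ extends, so $o$ kills the Kodaira--Spencer class. Since $o\ne0$, the moduli space is not smooth at $\cV$. Its dimension there is less than $2a+4d-3$, and it is at least $2a+4d-4$ by \eqref{eq:expdim}.

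This argument uses only that $\cV$ is the normalization of a $\mu$-stable instanton bundle satisfying \eqref{eq:relative}. These conditions are open, so the same conclusion holds at all nearby points.
\end{proof}

Main Theorem 1 now follows from Section \ref{sec:nec}, Theorem \ref{thm:interior}, the results of this section and \eqref{eq:expdim}.

\section{Higher rank and other polarizations}\label{sec:higher}

Producing stable bundles by deforming semistable ones is a familiar strategy; see \cite{CH} for Ulrich bundles, and compare \cite{CF} for higher rank instantons on Fano threefolds. We use it in the following form.

\begin{lemma}\label{lem:sum}
Let $\cV_1,\dots,\cV_s$ be pairwise non-isomorphic $\mu$-stable bundles of the same slope. Assume that $\Ext^2(\cV_i,\cV_j)=0$ for all $i,j$, and that $\Ext^1(\cV_i,\cV_j)\ne0$ for $i\ne j$. Then $\cV=\bigoplus\cV_i$ deforms to a $\mu$-stable bundle.
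\end{lemma}

\begin{proof}
Choose a deformation over a smooth pointed curve, with parameter $\tau$, whose Kodaira--Spencer class $\epsilon$ has all off-diagonal entries non-zero. Suppose that the geometric generic fibre is not $\mu$-stable. It is $\mu$-semistable, so after a base change $\tau=z^n$ the family has a quotient $\mathcal Q$, flat over $\CC[[z]]$, of the same slope and of smaller positive rank.

A saturated subsheaf of $\cV$ of the same slope is a direct summand \cite[Corollary 1.6.11]{HL}. It is therefore a partial sum $\cV_I=\bigoplus_{i\in I}\cV_i$. Hence there is an open set $X^\circ$, with complement of codimension at least 2, on which the special fibre of $\mathcal Q$ is a projection $\cV=\cV_I\oplus\cV_J\to\cV_J$, with $I,J\ne\emptyset$.

We have $H^0(X^\circ,\cV_I^\vee\otimes\cV_J)=\Hom(\cV_I,\cV_J)=0$. So this quotient extends in at most one way to any infinitesimal deformation of $\cV|_{X^\circ}$. Modulo $z^n$ the family is trivial, and thus $\mathcal Q$ is constant on $X^\circ$ to that order. The obstruction to extending it modulo $z^{n+1}$ is the image of $\epsilon$ in $H^1(X^\circ,\cV_I^\vee\otimes\cV_J)$, which must therefore vanish. But restriction from $X$ to $X^\circ$ is injective on $H^1$ of a vector bundle. This contradicts the choice of $\epsilon$.
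\end{proof}

\begin{proof}[Proof of Main Theorem 2]
(1) Let $(a_i,d_i)$, $1\le i\le s$, be regular pairs. We first find normalizations $\cV_i$ of $\mu$-stable rank 2 instanton bundles of these types, with $\Ext^2(\cV_i,\cV_j)=0$ for all $i,j$.

For the pairs covered by Theorem \ref{thm:interior}, choose the sheaves \eqref{eq:W} with mutually disjoint curves $C$. By Proposition \ref{prop:smooth} and semicontinuity, their general smoothings have the required property.

Any remaining pair belongs to one of the first two series of Section \ref{sec:serre}. There $c\le1$, and $Z$ consists of general complete intersections $M$ of class $\zeta f$. For general $M$, each bundle $\cV'$ chosen so far satisfies $H^1(\cV'(\xi)|_M)=0$, by semicontinuity from $\cU$. The bundles \eqref{eq:serre} satisfy the same vanishing, as one sees by restricting \eqref{eq:serre} to a curve $M$ disjoint from $Z$. We can therefore construct the remaining bundles one at a time and apply Lemma \ref{lem:ext}.

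We have $d_i\ge1$ and $t(a_i+d_i)\ge(t+1)^2\ge4t$, so $a_i+2d_i\ge5$. By \eqref{eq:expdim}, each $\cV_i$ moves in a family of positive dimension. We may thus assume that the $\cV_i$ are pairwise non-isomorphic. By \eqref{eq:euler}, $\Ext^1(\cV_i,\cV_j)\ne0$.

Lemma \ref{lem:sum} now deforms $\bigoplus\cV_i$ to a $\mu$-stable bundle $\cV$ with $\Ext^2(\cV,\cV)=0$. Put $\cE=\cV(2h-\xi)$. By semicontinuity, $\cE(-2h)$ is acyclic, $\cE(-h)$ has only $H^1$, and $\cE(-3h)$ has only $H^2$. The dimensions of these two groups are constant in the family, hence equal. So $\cE$ is an instanton bundle. By \eqref{eq:euler},
$$\dim\Ext^1(\cV,\cV)=1-\sum_{i,j}\chi(\cV_i,\cV_j)=2s(a+2d)-5s^2+1.$$

(2) Necessity is Proposition \ref{prop:nec}. Conversely, set
$$(\delta,p,q)=\begin{cases}(d-a,\ t+1,\ t+1)&\text{if }c=1,\\ (d-s,\ t,\ t+2)&\text{if }c=3,4.\end{cases}$$
The conditions become $a,\delta\ge0$ and $\delta+pa\ge spq$. For $s=1$ they describe the regular pairs. Write $\min(a,sq)=\sum_{i=1}^sa_i$ with $0\le a_i\le q$, and put $\delta_i=p(q-a_i)$. Then $\sum a_i\le a$ and $\sum\delta_i\le\delta$. Adding the two remainders to $(a_1,\delta_1)$ expresses $(a,d)$ as a sum of $s$ regular pairs, and (1) applies.

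(3) Put $\nu=h^0(\cU(h-\xi))+3$, and write $(a,d)=\sum_{i=1}^s(a_i,d_i)$ with $a_i\ge0$ and $d_i\ge2a_i+\nu$. By Lemma \ref{lem:conf}, there are mutually disjoint configurations of bidegrees $(a_i,n_i)$ with $n_i\le2a_i$. Let $\cW_i$ be a transformation of $\cU$ along the $i$-th configuration and along $d_i-1-n_i\ge\nu-1$ general fibres.

As in the proof of Theorem \ref{thm:interior}, each fibre lowers the number of sections of the twist by $h-\xi$, as long as this number is positive. So $H^0(\cW_i(h-\xi))=0$. By Lemma \ref{lem:Ustable}, $\cW_i$ is $\mu$-stable with respect to $h$. Proposition \ref{prop:smooth} yields smoothings $\cV_i$ which are $\mu$-stable, satisfy \eqref{eq:crit}, and have $\Ext^2(\cV_i,\cV_j)=0$. Since $a_i+2d_i\ge6$, we conclude as in (1).
\end{proof}

The following questions are not settled here.

\begin{problem}
Determine all types of orientable $h_t$-instanton bundles of rank at least 4 on $X_0$ and $X_2$. Main Theorem 2(1) gives only a sufficient condition there, and the proofs of Propositions \ref{prop:nec0} and \ref{prop:nec2} are written for rank 2.
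\end{problem}

\begin{problem}
Find the exact range of types for polarizations with $h\cdot f^2\ge2$. We do not claim that the bound in Main Theorem 2(3) is sharp.
\end{problem}

\begin{problem}
For which types in Main Theorem 1 is the moduli space of $\mu$-stable instanton bundles irreducible?
\end{problem}

\end{document}
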